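\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp estimates for maximal triangle averages]{Sharp $L^p$-improving estimates for maximal triangle averages over sets of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal T_E$ be the bilinear maximal operator that averages over equilateral triangles in $\mathbb R^d$, $d\ge5$, with side length in a set $E\subset[1,2]$. We determine, up to endpoints, when $\mathcal T_E$ maps $L^p\times L^q$ to $L^r$, $r\ge2$, in three situations. For an arbitrary set $E$, in a range of exponents that contains $p=q\le r$ and, if $d\ge7$, all $p,q\le2$, the answer is governed by the Assouad spectrum of $E$ on $[\frac12,1)$. For $E=[1,2]$ and all $p,q$, it is an explicit polytope. For $r<\frac{d^2-3}{2(d-1)}$, all $E$ and all $p,q$, it depends only on the Minkowski dimension of $E$.

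Iosevich, Palsson and Pham left open whether their necessary conditions for these estimates are sharp. They are sharp in the third situation, but they are not sufficient in general for any set of positive dimension. We also obtain the sharp range of sparse bounds with $r\ge\max\{2,p,q\}$ for the full triangle maximal operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\sigma$ be the $O(d)$-invariant probability measure on
$$\mathcal I=\{(y_1,y_2)\in\mathbb R^d\times\mathbb R^d:|y_1|=|y_2|=|y_1-y_2|=1\}.$$
For $t>0$ and a nonempty set $E\subset[1,2]$ put
$$\mathcal T_t(f_1,f_2)(x)=\int_{\mathcal I}f_1(x-ty_1)f_2(x-ty_2)\,d\sigma,\qquad \mathcal T_E(f_1,f_2)=\sup_{t\in E}|\mathcal T_t(f_1,f_2)|.$$
This paper is concerned with the exponents for which
\begin{equation}\label{eq:main}
\|\mathcal T_E(f_1,f_2)\|_r\lesssim\|f_1\|_p\|f_2\|_q.
\end{equation}

The linear model is the spherical maximal function of Stein \cite{Stein} and Bourgain \cite{Bourgain}. For radii in $[1,2]$ its $L^p\to L^r$ bounds were found, up to endpoints, by Schlag \cite{Schlag} and by Schlag and Sogge \cite{SS}, and Lacey \cite{Lacey} turned them into sparse bounds. Anderson, Hughes, Roos and Seeger \cite{AHRS} and Roos and Seeger \cite{RS} treated general sets of radii and discovered the role of Assouad-type dimensions.

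Triangle averages arose in work of Greenleaf and Iosevich \cite{GI} on Falconer-type problems and were studied further in \cite{PS,IPS}. Maximal estimates are due to Palsson and Sovine \cite{PS}, Cook, Lyall and Magyar \cite{CLM}, Borges and Foster \cite{BF}, and Borges, Foster and Ou \cite{BFO}; for sparse bounds see \cite{PSsparse,BFO,CDY}. The best results on \eqref{eq:main} that we know of are those of Iosevich, Palsson and Pham \cite{IPP}. They give sufficient conditions and necessary conditions in terms of the Minkowski dimension of $E$. A wide gap separates the two, and they leave open whether the necessary conditions are sharp.

\subsection{Notation}
The operator is symmetric in its inputs, so in the statements below we assume $p\le q$. We write
$$F_0=\frac dr-\frac1p-\frac1q,\qquad F_1=d-1+\frac1r-\frac dp-\frac1q.$$
The inequalities $F_0\ge0$ and $F_1\ge0$ are necessary even for a single radius \cite{BF}. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$, and for $0\le\theta\le1$ let
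$$\Psi(\theta)=\Psi_E(\theta)=\limsup_{\delta\downarrow0}\ \sup_{|I|=\delta^\theta}\frac{\log N(E\cap I,\delta)}{\log(1/\delta)},$$
where $I$ runs over intervals. Thus $\Psi(\theta)=(1-\theta)\dim_{\mathrm A,\theta}E$, where $\dim_{\mathrm A,\theta}E$ is the Assouad spectrum of Fraser and Yu \cite{FY}. The function $\Psi$ is nonincreasing and $1$-Lipschitz, $\Psi(1)=0$, and $\Psi(0)$ is the upper Minkowski dimension $\beta$ of $E$.

Estimates are proved for smooth compactly supported inputs. By positivity they extend to Borel functions, through lower semicontinuous majorants and monotone convergence.

\subsection{Arbitrary sets of radii}

Our first theorem is a characterization that holds for every set $E$.

\begin{theorem}\label{thm:general}
Let $d\ge5$, let $E\subset[1,2]$ be nonempty, and let $1<p\le q\le r$ with $2\le r<\infty$. Assume that at least one of the following holds:
$$\text{\rm(a) }p=q,\qquad\text{\rm(b) }q\le\frac{d-3}2,\qquad\text{\rm(c) }\frac1p+\frac1q\ge1+\frac d{(d-1)r}.$$
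If \eqref{eq:main} holds, then
\begin{equation}\label{eq:assouad}
\frac1r\,\Psi_E(\max\{s,1-s\})\le(1-s)F_0+sF_1\qquad\text{for all }0\le s\le1.
\end{equation}
Conversely, \eqref{eq:main} holds if the inequality in \eqref{eq:assouad} is strict for all $0\le s\le1$.
\end{theorem}

When $d\ge7$, case (b) contains the whole range $p,q\le2\le r$, in which the asymmetric points of \cite[Theorem~1.4]{IPP} lie. If $E$ is Ahlfors regular of dimension $\beta$, then \eqref{eq:assouad} reads
$$F_0\ge0,\qquad F_1\ge0,\qquad F_0+F_1\ge\frac\beta r.$$
In general only the part $\theta\ge\frac12$ of the spectrum matters. For example, $\{1+\frac1n:n\ge1\}$ has Minkowski dimension $\frac12$, but its spectrum equals $1$ for $\theta\ge\frac12$. In Theorem~\ref{thm:general} it therefore behaves like the full interval, and unlike a self-similar Cantor set of dimension $\frac12$.

\subsection{The full interval}

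For the interval, and more generally for sets of dimension one, no restriction on $p$ and $q$ is needed.

\begin{theorem}\label{thm:interval}
Let $d\ge5$, let $E\subset[1,2]$ have upper Minkowski dimension one, and let $1<p\le q<\infty$ and $2\le r<\infty$. If \eqref{eq:main} holds, then $\frac1r\le\frac1p+\frac1q$ and
\begin{gather}
F_0\ge0,\qquad F_1\ge0,\qquad\frac1p\le\frac{d-1}d,\label{eq:old}\\
\frac{d+1}p+\frac2q-\frac dr\le d-1,\label{eq:K1}\\
\frac{d+1}p+\frac1q-\frac{d-1}r\le d-1.\label{eq:K2}
\end{gather}
Conversely, \eqref{eq:main} holds if $\frac1r\le\frac1p+\frac1q$ and the five inequalities \eqref{eq:old}--\eqref{eq:K2} are strict.
\end{theorem}

The conditions \eqref{eq:old} appear in \cite[Section~5]{IPP}. Condition \eqref{eq:K1} is the same as $F_0+F_1\ge\frac1r$, and \eqref{eq:K2} reduces to the Knapp condition of the linear theory when $q=\infty$. Neither is active when $r$ is small, and then we can treat all sets and all $p,q$ at once.

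\begin{corollary}\label{cor:small}
Let $d\ge5$, let $E\subset[1,2]$ be nonempty with upper Minkowski dimension $\beta$, and let $1<p\le q<\infty$ and $2\le r<\frac{d^2-3}{2(d-1)}$. Then \eqref{eq:main} holds if
$$\frac1r\le\frac1p+\frac1q,\qquad F_1>0,\qquad\frac dp+\frac{1-\beta}q<d-1+\frac{1-\beta}r.$$
\end{corollary}

The non-strict forms of these inequalities are necessary, by \cite[Propositions~5.1 and~5.3]{IPP}. So the necessary conditions of \cite{IPP} are sharp in this range. For instance,
$$\mathcal T_{[1,2]}:L^p(\mathbb R^5)\times L^p(\mathbb R^5)\longrightarrow L^{\frac{12}5}(\mathbb R^5)$$
holds for $\frac5{24}\le\frac1p<\frac{53}{72}$ and fails for $\frac1p>\frac{53}{72}$, whereas the region of \cite{IPP} stops near $\frac1p=0.58$. For larger $r$ those conditions are insufficient whenever $\beta>0$. They allow the point $p=q=\frac{d+2}d$, $r=\frac{d+2}2$, where $F_0=F_1=0$, and this point violates \eqref{eq:assouad} because $\Psi(\frac12)\ge\frac\beta2$.

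\subsection{Sparse bounds}

Write $\langle f\rangle_{Q,p}=|Q|^{-1/p}\|f1_Q\|_p$. A family $\mathcal S$ of cubes is sparse if its members contain pairwise disjoint subsets that occupy a fixed proportion of their measure.

\begin{corollary}\label{cor:sparse}
Let $d\ge5$, $1<p\le q\le r$ and $2\le r<\infty$. The bound
$$\int\sup_{t>0}|\mathcal T_t(f_1,f_2)|\,|f_0|\lesssim\sup_{\mathcal S\text{ sparse}}\ \sum_{Q\in\mathcal S}|Q|\langle f_1\rangle_{Q,p}\langle f_2\rangle_{Q,q}\langle f_0\rangle_{Q,r'}$$
for bounded compactly supported functions holds if the three numbers $F_0$, $F_1$ and $F_0+F_1-\frac1r$ are positive, and it fails if one of them is negative.
\end{corollary}

\begin{remark}
We do not treat endpoints, dimensions $d\le4$, or exponents $r<2$. When $\beta<1$ and $r\ge\frac{d^2-3}{2(d-1)}$, the exponents outside the range of Theorem~\ref{thm:general} also remain open.
\end{remark}

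\subsection{Main analytic difficulties}

The extremal examples have different thicknesses along different sides of the triangle, and a single Sobolev exponent cannot see this. We therefore give each side its own frequency. Once a vertex is fixed, the other two lie on concentric spheres, and the side joining them is an averaging operator on a sphere. Fixing the vertex $x$ underlies the pointwise bound of Cook, Lyall and Magyar \cite{CLM}. Here all three vertices are used.

The main difficulty is the supremum in $t$. When an input vertex is fixed, different radii are almost orthogonal beyond a distance that depends on all three frequencies, and at shorter distances they obey a dispersive estimate. The division into near and far pairs of radii follows the $TT^*$ arguments of \cite{SS,AHRS}. The resulting bounds form a system of inequalities for the logarithms of the frequencies and of the measures of three sets, and we show that this system implies the estimates exactly under \eqref{eq:assouad}.

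Two more tools are needed when $q$ is close to $r$. One is an $L^2\times L^2\to L^2$ bound. It starts from the Cauchy--Schwarz and Plancherel argument used in \cite{BFO}, and adds orthogonality in $t$ and the decomposition of high-high interactions into cubes due to Klainerman and Tataru \cite{KT}. The other combines a sharpened form of the pointwise bound of \cite{CLM} with a transversality estimate for two spherical averages.

\subsection*{Organization of the paper}

Section~\ref{sec:freq} contains the frequency-localized estimates, and Section~\ref{sec:vertices} converts them into maximal estimates. The sufficiency statements are proved in Section~\ref{sec:region}, and the necessary conditions in Section~\ref{sec:nec}.

\section{Frequency-localized estimates for triangle averages}\label{sec:freq}

From now on $d\ge5$.

\subsection{Localization and decomposition of the sides}

Let $\mathcal U_E$ be the set of points $(a_1,a_2,z)=(\frac1p,\frac1q,\frac1r)\in[0,1]^3$ at which \eqref{eq:main} holds for inputs supported in balls of radius one. This set contains $\mathcal U_{[1,2]}$, and it is convex by linearization and bilinear interpolation. By H\"older's inequality it is \emph{monotone}: we may decrease $a_1$ or $a_2$, or increase $z$, without leaving it. If $z\le a_1+a_2$, summation over a lattice of cubes turns the local estimate into \eqref{eq:main}. Consequently,
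\begin{equation}\label{eq:perturb}
\begin{gathered}
\text{\eqref{eq:main} holds if }z\le a_1+a_2\text{ and}\\
(a_1+\varepsilon,a_2+\varepsilon,z-\varepsilon)\in\overline{\mathcal U_E}\text{ for some }\varepsilon>0.
\end{gathered}
\end{equation}

Fix a small constant $c=c(d)>0$. After finite decompositions of the inputs, the output and $E$, followed by a dilation, we may assume that $E\subset[1-c,1+c]$, that $f_j$ is supported in $U_j$ for $j=1,2$, and that the output is restricted to $U_0$. Here $U_0,U_1,U_2$ are balls of radius $c$ centered at the vertices of an equilateral triangle of side one. The covering numbers of the new set $E$ are controlled by those of the original one, to which $\Psi$ continues to refer. We linearize the supremum by a measurable function $t:U_0\to E$.

For dyadic $\lambda\ge1$, let $\mathcal K_\lambda$ be the class of functions
$$k(s)=\int e^{i\theta s}\kappa(\theta/\lambda)\,d\theta,$$
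where $\kappa$ belongs to a bounded subset of $C_c^\infty([-2,2])$ and vanishes on $(-\frac12,\frac12)$ if $\lambda>1$. Then $|k^{(j)}(s)|\lesssim\lambda^{1+j}(1+\lambda|s|)^{-N}$ for all $j,N$. The Dirac mass is a sum $\sum_\lambda k_\lambda$ with $k_\lambda\in\mathcal K_\lambda$. Up to a constant times $t^{6-2d}$, the measure defining $\mathcal T_t$ is the product of the Dirac masses of the three quantities $|x_i-x_j|^2-t^2$. So for smooth inputs $\mathcal T_t$ is, up to that factor, the sum over $(\lambda_1,\lambda_2,\lambda_3)$ of
\begin{multline*}
T_t(f_1,f_2)(x_0)=\iint f_1(x_1)f_2(x_2)\,k_1(|x_0-x_1|^2-t^2)\\
\times k_2(|x_0-x_2|^2-t^2)\,k_3(|x_1-x_2|^2-t^2)\,dx_1dx_2,
\end{multline*}
with $k_i\in\mathcal K_{\lambda_i}$. For $f_0$ supported in $U_0$ put
$$\Lambda=\int f_0(x)\,T_{t(x)}(f_1,f_2)(x)\,dx,\qquad R=\max\{\lambda_1,\lambda_2,\lambda_3\}.$$
The estimates below are trivial for bounded $R$, so we take $R$ large. We write $A\lessapprox B$ if $A\le C_\varepsilon R^\varepsilon B$ for every $\varepsilon>0$, and we call a quantity \emph{negligible} if it is $O(R^{-N})$ for every $N$. Let $n(\varrho)=\sup_{|I|=\varrho}N(E\cap I,1/R)$. The definition of $\Psi$, used at finitely many values of $\theta$, gives
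$$n(R^{-\theta})\lessapprox R^{\Psi(\theta)}\qquad\text{uniformly for }0\le\theta\le1.$$

We will \emph{discretize} $t(x)$ as follows. Write $t(x)=t^*(x)+\tau(x)$ with $t^*(x)\in R^{-1}\mathbb Z$ and $0\le\tau(x)<R^{-1}$. Then
$$T_{t(x)}=T_{t^*(x)}+\int_0^{1/R}1_{\{\tau<\tau(x)\}}\,\partial_tT_{t^*(x)+\tau}\,d\tau,$$
and $R^{-1}\partial_tT_t$ is a sum of bounded multiples of operators of the same type as $T_t$. Bounded factors depending on $x$ can be absorbed into $f_0$. We may therefore assume that $t(x)$ takes values in an $R^{-1}$-separated set $\mathcal F$ within distance $R^{-1}$ of $E$. An interval of length $\varrho\ge R^{-1}$ contains $O(n(\varrho))$ points of $\mathcal F$.

One oscillatory integral is used twice. Let $\alpha\approx1$, and let $A$ be supported in $|\theta|\approx\lambda$ with $|A^{(j)}|\lesssim\lambda^{-j}$. By van der Corput's lemma and integration by parts,
\begin{equation}\label{eq:vdc}
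\int A(\theta)e^{-i(\alpha\theta+|\xi|^2/4\theta)}\,d\theta=\begin{cases}O(\lambda^{1/2})&\text{if }|\xi|\approx\lambda,\\O(\lambda^{-N})&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Estimates with a fixed vertex}

We place the fixed vertex at the origin. Put $\mathcal A=\{x:||x|-1|\le3c\}$ and
$$\Theta(\lambda,\mu,\nu)=\frac{\lambda\mu\nu}{(\lambda^d\max\{\lambda,\mu\nu\})^{1/2}}=\min\{\lambda^{-\frac{d-1}2}\mu\nu,\ \lambda^{-\frac{d-2}2}(\mu\nu)^{\frac12}\}.$$

\begin{lemma}\label{lem:fixed}
Let $k\in\mathcal K_\lambda$ and $|t-1|\le2c$.

{\rm(i)} If $|\rho-1|,|\rho'-1|\le3c$, the kernel $k(|\rho\omega-\rho'\omega'|^2-t^2)$ defines an operator of norm $O(\lambda^{-\frac{d-2}2})$ on $L^2(S^{d-1})$.

{\rm(ii)} Let $h_\mu$ be supported in $\mathcal A$ with $|h_\mu(x)|\lesssim\mu(1+\mu||x|-t|)^{-2}$, and let $h_\nu$ satisfy the same conditions with $\nu$. Then $h_\mu(x)k(|x-y|^2-t^2)h_\nu(y)$ defines an operator of norm $O(\Theta(\lambda,\mu,\nu))$ on $L^2(\mathbb R^d)$.
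\end{lemma}

\begin{proof}
We may assume $\lambda>1$. The kernel in (i) is a function of $s=\omega\cdot\omega'$ which is $O(\lambda^{-N})$ for $s\notin[\frac14,\frac34]$, so we may insert a cutoff $\eta\in C_c^\infty((0,1))$. By the Funk--Hecke formula the eigenvalues are
$$c_d\int k(\rho^2+\rho'^2-t^2-2\rho\rho's)\,\eta(s)P_m(s)(1-s^2)^{\frac{d-3}2}\,ds,$$
where $P_m$ is the Gegenbauer polynomial normalized by $P_m(1)=1$. On compact subsets of $(-1,1)$ we have $|P_m^{(j)}|\lesssim(1+m)^{j-\frac{d-2}2}$; see \cite[Theorem~7.32.2]{Szego}. This gives the bound for $m\ge\lambda$. For $m<\lambda$ we first integrate by parts $d$ times, using that $\lambda^{-d}$ times the $d$-th derivative of some element of $\mathcal K_\lambda$ equals $k$.

Polar coordinates, part (i) and the Cauchy--Schwarz inequality in the two radii bound the norm in (ii) by $\lambda^{-\frac{d-2}2}(\mu\nu)^{\frac12}$. On the other hand, the Fourier transform of $k(|y|^2-t^2)$ equals
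$$\int c_\pm|\theta|^{-\frac d2}\kappa(\theta/\lambda)e^{-i(t^2\theta+|\xi|^2/4\theta)}\,d\theta,$$
where $c_\pm$ depends only on $d$ and the sign of $\theta$. This is $O(\lambda^{-\frac{d-1}2})$ by \eqref{eq:vdc}, which gives the bound $\lambda^{-\frac{d-1}2}\mu\nu$.
\end{proof}

The next lemma allows the radius to vary. Let $U$ be a ball of radius $c$ whose center is within $c$ of the unit sphere, and let $t:U\to E$ be measurable. Let $\chi$ be a smooth radial cutoff supported in $\mathcal A$ and equal to one for $||y|-1|\le2c$.

\begin{lemma}\label{lem:pinned}
Let $\lambda,\mu,\nu\le R$ and $k\in\mathcal K_\lambda$. Let $\widetilde k\in\mathcal K_\nu$, or let $\nu=1$ and $\widetilde k\equiv1$. Suppose that $|h(x)|\lesssim_N\mu(1+\mu||x|-t(x)|)^{-N}$ for all $N$, and put
$$Gf(y)=\chi(y)\int_Uf(x)h(x)\,k(|x-y|^2-t(x)^2)\,\widetilde k(|y|^2-t(x)^2)\,dx.$$
Then, with $\Theta=\Theta(\lambda,\mu,\nu)$,
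\begin{equation}\label{eq:orth}
\|Gf\|_2^2\lessapprox\Theta^2\,n\Big(\min\Big\{\frac1\nu,\max\Big\{\frac1\mu,\frac\nu\lambda\Big\}\Big\}\Big)\|f\|_2^2.
\end{equation}
Moreover, for $\max\{\frac1\lambda,\frac1\mu\}\le\varrho\le1$,
\begin{equation}\label{eq:disp}
\|Gf\|_2^2\lessapprox\Theta^2\,n(\varrho)\|f\|_2^2+\lambda\mu^2\nu(\lambda\varrho)^{-\frac{d-2}2}\|f\|_1^2.
\end{equation}
\end{lemma}

\begin{proof}
We discretize $t(x)$ in $k$ and $\widetilde k$, which does not affect the hypothesis on $h$. Let $f_t$ be the restriction of $f$ to $\{t(x)=t\}$. Lemma~\ref{lem:fixed} gives $\|Gf_t\|_2\lesssim\Theta\|f_t\|_2$, and hence, for $\varrho\ge R^{-1}$,
\begin{equation}\label{eq:near}
\sum_{|t-t'|\le R^\varepsilon\varrho}|\langle Gf_t,Gf_{t'}\rangle|\lesssim R^\varepsilon n(\varrho)\Theta^2\|f\|_2^2.
\end{equation}
For the other pairs, $\langle Gf_t,Gf_{t'}\rangle$ is the integral of $f_t(x)\overline{f_{t'}(x')}h(x)\overline{h(x')}$ against
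$$H=\int k(\gamma(y))\overline{k(\gamma'(y))}\,w(y)\,dy,$$
where $\gamma=|x-y|^2-t^2$, $\gamma'=|x'-y|^2-t'^2$, and
$$w(y)=\chi(y)^2\,\widetilde k(|y|^2-t^2)\overline{\widetilde k(|y|^2-t'^2)}.$$
Put $\delta=|t-t'|$. If $\delta\ge R^\varepsilon/\nu$, then $w$ is negligible. It remains to show that, apart from negligible contributions,
\begin{align}
H&=0&&\text{if }\delta\ge R^\varepsilon\max\{1/\mu,\nu/\lambda\},\label{eq:H1}\\
|H|&\lesssim\lambda\nu(\lambda\delta)^{-\frac{d-2}2}&&\text{if }\delta\ge R^\varepsilon\max\{1/\mu,1/\lambda\}.\label{eq:H2}
\end{align}
Together with \eqref{eq:near} and $|h|\lesssim\mu$, these give \eqref{eq:orth} and \eqref{eq:disp}.

In both cases $\lambda\ge R^\varepsilon$. By the decay of $h$ we may assume that $||x|-t|$ and $||x'|-t'|$ are at most $c\delta$. Then $v=x'-x$ satisfies $\delta\lesssim|v|\le2c$. The set of $y$ where $|\gamma|>c\delta$ or $|\gamma'|>c\delta$ contributes negligibly. Suppose that $y\in\mathcal A$ lies outside this set. We claim that
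\begin{equation}\label{eq:geometry}
|x\wedge x'|\gtrsim\delta,\qquad|v\wedge(y-x')|\gtrsim|v|.
\end{equation}
Indeed, $2x\cdot y=|y|^2+O(c\delta)$, and likewise for $x'$. Thus
$$2y\cdot\Big(\frac x{|x|}-\frac{x'}{|x'|}\Big)=|y|^2\Big(\frac1t-\frac1{t'}\Big)+O(c\delta),$$
which gives the first inequality. For the second, let $\omega_1=\frac{x'}{|x'|}$ and $\omega_2=\frac{x'-y}{|x'-y|}$, so that $\omega_1\cdot\omega_2=\frac12+O(c)$. Both $|x'|-|x|$ and $|x'-y|-|x-y|$ equal $t'-t+O(c\delta)$, so $v\cdot(\omega_1-\omega_2)=O(c|v|)$. Since $\omega_2\cdot(\omega_1-\omega_2)=-\frac12+O(c)$, the direction of $v$ stays away from $\pm\omega_2$.

To prove \eqref{eq:H1}, use \eqref{eq:geometry} to insert a cutoff $\zeta(y)$ with bounded derivatives, on whose support $|y-x'|\approx1$ and $|Pv|\gtrsim|v|$. Here $P=P(y)$ is the projection orthogonal to $y-x'$. The vector field $V=Pv/(2|Pv|^2)$ satisfies $V\gamma=1$ and $V\gamma'=0$, and its coefficients and their derivatives are $O(1/\delta)$. We have $k(\gamma)=\lambda^{-N}V^N[k_N(\gamma)]$ with $k_N\in\mathcal K_\lambda$. After integration by parts, no derivative falls on $k(\gamma')$, and each derivative of $w\zeta$ costs at most $\nu$. Each step therefore gains $\nu/(\lambda\delta)\le R^{-\varepsilon}$.

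To prove \eqref{eq:H2}, we may assume $|x\wedge x'|\gtrsim\delta$, by \eqref{eq:geometry}. Slice the integral by the $(d-2)$-spheres on which $|y|$ and $x'\cdot y$ are constant. The functions $w$ and $\gamma'$ are constant on each slice, and the slices with $|\gamma'|\le c$ have radius comparable to one. On such a slice $\gamma$ is a constant minus $2x\cdot y$. By the decay of the Fourier transform of a $(d-2)$-sphere, the mean of $e^{i\theta\gamma}$ over the slice is $O((\lambda\delta)^{-\frac{d-2}2})$ for $|\theta|\approx\lambda$. Hence the mean of $k(\gamma)$ is $O(\lambda(\lambda\delta)^{-\frac{d-2}2})$. Finally, $\int|k(\gamma')||w|\,dy\lesssim\nu$, because the two shells meet transversally.
\end{proof}

\begin{proposition}\label{prop:basic}
Let $\{j,k\}=\{1,2\}$. Then
\begin{align}
|\Lambda|&\lesssim\lambda_1\lambda_2\lambda_3\|f_0\|_1\|f_1\|_1\|f_2\|_1,\label{eq:b1}\\
|\Lambda|&\lesssim\lambda_k\|f_0\|_1\|f_k\|_1\|f_j\|_\infty,\label{eq:b2}\\
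|\Lambda|&\lesssim\lambda_3\,n(1/\lambda_3)\|f_0\|_\infty\|f_1\|_1\|f_2\|_1,\label{eq:b3}\\
|\Lambda|&\lesssim\Theta(\lambda_3,\lambda_1,\lambda_2)\|f_0\|_1\|f_1\|_2\|f_2\|_2,\label{eq:b4}\\
|\Lambda|&\le\|f_k\|_1\|f_j\|_2\sup_{x_k\in U_k}\|Gf_0\|_2,\label{eq:b5}
\end{align}
where $G$ is an operator as in Lemma~\ref{lem:pinned}, with origin $x_k$ and $(\lambda,\mu,\nu)=(\lambda_j,\lambda_k,\lambda_3)$.
\end{proposition}

\begin{proof}
The first bound is immediate. By transversality, the integral over one vertex of the moduli of the two adjacent kernels is $O(1)$, which gives \eqref{eq:b2}. It also gives \eqref{eq:b3} after discretization, since $\sum_{t\in\mathcal F}|k_3(s-t^2)|\lesssim\lambda_3n(1/\lambda_3)$. For \eqref{eq:b4}, fix $x_0$ and apply Lemma~\ref{lem:fixed}(ii). For \eqref{eq:b5}, fix $x_k$ and apply the Cauchy--Schwarz inequality in $x_j$.
\end{proof}

\subsection{An $L^2\times L^2\to L^2$ estimate}

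\begin{proposition}\label{prop:L2}
Suppose that $8\lambda_2\le\lambda_1$ and $R\le\lambda_1^2$. Put $\varrho=\lambda_1/R$ and
$$B=\lambda_1^{1-d}\min\{\lambda_2\varrho^{d-3},\lambda_2^2\varrho^{d-1}\}.$$
Then $|\Lambda|\lessapprox(RB)^{\frac12}\|f_0\|_2\|f_1\|_2\|f_2\|_2$.
\end{proposition}

\begin{proof}
After discretization it suffices to prove
$$\sum_{t\in\mathcal F}\|T_t(f_1,f_2)\|_2^2\lessapprox RB\|f_1\|_2^2\|f_2\|_2^2.$$
Put $g(x,v)=f_1(x)f_2(x-v)$, and let $\widehat g(\xi,v)=\int g(x,v)e^{-ix\cdot\xi}dx$. The Fourier transform of $T_t(f_1,f_2)$ is
\begin{equation}\label{eq:FT}
\int\chi(v)\,k_3(|v|^2-t^2)\,m_t(\xi,v)\,\widehat g(\xi,v)\,dv,
\end{equation}
where
$$m_t(\xi,v)=\int k_1(|y|^2-t^2)k_2(|y+v|^2-t^2)e^{-iy\cdot\xi}\,dy.$$

We first estimate $m_t$. Insert the Fourier representations of $k_1$ and $k_2$, with variables $\theta_1=(1-s)\theta$ and $\theta_2=s\theta$. Then $|\theta|\approx\lambda_1$ and $|s|\le8\lambda_2/\lambda_1\le1$. The Gaussian integral in $y$ gives $m_t(\xi,v)=\int e^{isv\cdot\xi}\,\Gamma(s)\,ds$, where
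$$\Gamma(s)=\int c_\pm|\theta|^{1-\frac d2}\kappa_1\Big(\frac{(1-s)\theta}{\lambda_1}\Big)\kappa_2\Big(\frac{s\theta}{\lambda_2}\Big)e^{-i(\alpha\theta+|\xi|^2/4\theta)}\,d\theta$$
and $\alpha=t^2-s(1-s)|v|^2\approx1$. By \eqref{eq:vdc}, $m_t$ is negligible unless $|\xi|\approx\lambda_1$, and in that case $|\Gamma|\lesssim\lambda_1^{\frac{3-d}2}$. Hence $|m_t|^2\lesssim\lambda_1^{1-d}\lambda_2^2$. Moreover, for fixed $|v|$ the function $m_t$ depends only on $u=v\cdot\xi$, and Plancherel's theorem gives $\int|m_t|^2du\lesssim\lambda_1^{2-d}\lambda_2$.

On a spherical cap of radius $\varrho$, the variable $u$ has density $O(\varrho^{d-3}/|\xi|)$. Indeed, at polar angle $\phi$ from $\xi$ the density is at most a constant times $|\xi|^{-1}\sin^{d-3}\phi\,\min\{1,(\varrho/\sin\phi)^{d-2}\}$. It follows that, for every cap $\mathcal C\subset S^{d-1}$ of radius $\varrho$,
\begin{equation}\label{eq:cap}
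\int_{\mathcal C}|m_t(\xi,\rho\omega)|^2\,d\omega\lesssim B\qquad(|\rho-1|\le3c).
\end{equation}

Next we confine $v$ to caps. We have
$$\widehat g(\xi,v)=(2\pi)^{-d}\int\widehat f_1(\xi-\eta)\widehat f_2(\eta)e^{-i\eta\cdot v}\,d\eta.$$
Tile $\mathbb R^d$ by cubes $Q$ of side $\lambda_1$, and let $\widehat g_Q$ be the part of this integral over $Q$. Let $\zeta_Q$ be a smooth angular cutoff to an $R^\varepsilon\varrho$-neighborhood of a line through the origin and the center of $Q$. We take $\zeta_Q=1$ if $R^\varepsilon\varrho\gtrsim1$.

Otherwise $R=\lambda_3$, and we write $k_3$ as an integral over $|\theta|\approx R$. For $\eta\in Q$, the phase $\theta|v|^2-\eta\cdot v$ has gradient $\gtrsim R^\varepsilon\lambda_1$ on the support of $(1-\zeta_Q)\chi$, and its Hessian is $O(R)=O(\lambda_1^2)$. A derivative of $m_t$ in $v$ costs $\lambda_2\le\lambda_1$, and a derivative of $\zeta_Q$ costs $\varrho^{-1}\le\lambda_1$. Each integration by parts therefore gains $R^{-\varepsilon}$. Up to a total error $O(R^{-N})\|f_1\|_2\|f_2\|_2$ for each $|\xi|\approx\lambda_1$, we may replace $\widehat g$ in \eqref{eq:FT} by $\sum_Q\zeta_Q\widehat g_Q$.

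By the Cauchy--Schwarz inequality and \eqref{eq:cap}, the square of the term belonging to $Q$ is at most
$$CR^{d\varepsilon}B\int\chi(v)|k_3(|v|^2-t^2)||\widehat g_Q(\xi,v)|^2\,dv.$$
We sum over $t\in\mathcal F$, using $\sum_t|k_3(|v|^2-t^2)|\lesssim R$, and integrate over $|\xi|\approx\lambda_1$. By Plancherel's theorem in $v$ the result is
$$\lesssim R^{1+d\varepsilon}B\,\|\widehat f_1\|_{L^2(-Q^*)}^2\|\widehat f_2\|_{L^2(Q)}^2,$$
where $Q^*$ is a fixed concentric dilate of $Q$. The triangle inequality and the Cauchy--Schwarz inequality in $Q$ finish the proof.
\end{proof}

\section{From frequency-localized estimates to maximal estimates}\label{sec:vertices}

In this section we use the coordinates
$$b=(b_0,b_1,b_2)=\Big(\frac1r,1-\frac1p,1-\frac1q\Big),\qquad F_i=(d-1)b_i+b_0+b_1+b_2-2,$$
which agree with the earlier definitions of $F_0$ and $F_1$. We call $b$ \emph{good} if $(1-b_1,1-b_2,b_0)\in\overline{\mathcal U_E}$. The order of $p$ and $q$ is now arbitrary, and we put $b_*=\min\{b_1,b_2\}$ and $F_*=\min\{F_1,F_2\}$.

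\subsection{Limit configurations}

\begin{lemma}\label{lem:limit}
Suppose that $b\in(0,1)^3$ is not good. Then there are $\ell_1,\ell_2,\ell_3\in[0,1]$ with maximum $1$, and $c_0,c_1,c_2,\Delta\ge0$, such that the affine function
$$\mathcal E(b')=\ell_1+\ell_2+\ell_3-\Delta-\sum_ib_i'c_i$$
is positive at $b$, and the following inequalities hold. Put $C_i=c_i+\Delta$, and let $\{j,k\}=\{1,2\}$. Then
\begin{gather}
C_j\ge\ell_j+\ell_3,\qquad C_0\ge\ell_1+\ell_2-\Psi(\ell_3),\label{eq:L1}\\
C_1+C_2\ge d\ell_3+\max\{\ell_3,\ell_1+\ell_2\},\label{eq:L2}\\
C_0+C_j\ge d\ell_j+\max\{\ell_j,\ell_k+\ell_3\}-\Psi(\max\{\ell_3,\min\{\ell_k,\ell_j-\ell_3\}\}).\label{eq:L3}
\end{gather}
If $\ell_j\le\ell_k$ and $v_j=(C_j+\Delta-\ell_j-\ell_3)/(d-2)$, then
\begin{equation}\label{eq:L4}
C_0+C_j\ge d\ell_j+\ell_k+\ell_3-\Psi(\max\{\ell_3,\ell_j-2v_j\}).
\end{equation}
If $\ell_2<\ell_1$, $\ell_1>\frac12$ and $e=1-\ell_1$, then
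\begin{equation}\label{eq:L5}
2\mathcal E(\tfrac12,\tfrac12,\tfrac12)\le-(d-2)\ell_1+\min\{\ell_2-(d-4)e,\ 2\ell_2-(d-2)e\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider functions with $|f_i|\le1_{X_i}$, where $X_i\subset U_i$. If $\lambda_3=R$, use \eqref{eq:b4}. If $\lambda_j=R$ with $j\in\{1,2\}$, use \eqref{eq:b5}, \eqref{eq:orth} and $n(1/\lambda_3)\lesssim R/\lambda_3$. In either case
$$|\Lambda|\lessapprox R^{-\frac{d-4}2}\le R^{-\frac12}.$$
Suppose that $|\Lambda|\lessapprox\prod_i|X_i|^{1-b_i}$ holds uniformly. A geometric mean then gives
$$|\Lambda|\lesssim R^{-\frac\tau4}\prod_i|X_i|^{(1-\tau)(1-b_i)}\qquad(0<\tau<1).$$
Decomposing into dyadic level sets, we obtain $|\Lambda|\lesssim R^{-\frac\tau4}\prod_i\|f_i\|_{p_i}$ whenever $\frac1{p_i}<(1-\tau)(1-b_i)$. This is summable over the frequencies, so $b$ would be good.

Hence there are $\varepsilon_0>0$ and a sequence of configurations with $R\to\infty$ and $|\Lambda|\ge R^{\varepsilon_0}\prod_i|X_i|^{1-b_i}$. Define the parameters by
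$$\lambda_i=R^{\ell_i},\qquad|X_i|=R^{-c_i},\qquad|\Lambda|=R^{-\Delta}\lambda_1\lambda_2\lambda_3|X_0||X_1||X_2|.$$
Then $|\Lambda|=R^{\mathcal E(b')}\prod_i|X_i|^{1-b_i'}$ for every $b'$, so $\mathcal E(b)\ge\varepsilon_0$. By \eqref{eq:b1}, $\Delta\ge-o(1)$. All the parameters are therefore bounded, and we pass to a subsequence along which they converge.

In the limit, \eqref{eq:b2} and \eqref{eq:b3} become \eqref{eq:L1}, and \eqref{eq:b4} becomes \eqref{eq:L2}. The bounds \eqref{eq:b5} and \eqref{eq:orth} become \eqref{eq:L3}, and Proposition~\ref{prop:L2} becomes \eqref{eq:L5}.

It remains to prove \eqref{eq:L4}. Note that $v_j\ge0$ by \eqref{eq:L1}. If $\ell_j-2v_j\le\ell_3$, then \eqref{eq:L4} follows from \eqref{eq:L3}. Otherwise let $0\le\theta<\ell_j-2v_j$, and apply \eqref{eq:b5} and \eqref{eq:disp} with $\varrho=R^{-\theta}$. According to which term of \eqref{eq:disp} is larger, we find that
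$$C_0+C_j\ge d\ell_j+\ell_k+\ell_3-\Psi(\theta)\quad\text{or}\quad C_j+\Delta\ge\ell_j+\ell_3+\frac{d-2}2(\ell_j-\theta).$$
The second alternative contradicts the choice of $\theta$. Now let $\theta$ increase to $\ell_j-2v_j$.
\end{proof}

To prove that $b$ is good, it is thus enough to derive $\mathcal E(b)\le0$ from \eqref{eq:L1}--\eqref{eq:L5}. We write $\Sigma=\ell_1+\ell_2+\ell_3$, so that
\begin{equation}\label{eq:EC}
\mathcal E(b)=\Sigma-\sum_ib_iC_i-(1-b_0-b_1-b_2)\Delta.
\end{equation}

\begin{lemma}\label{lem:long}
If $b_0+b_1+b_2\le1$, $F_*\ge0$ and $\ell_3\ge\ell_1+\ell_2$, then $\mathcal E(b)\le0$.
\end{lemma}

\begin{proof}
Here $\ell_3=1$. By \eqref{eq:L1} and \eqref{eq:L2},
$$\sum_ib_iC_i\ge b_0(\ell_1+\ell_2)+(d+1)b_*+|b_1-b_2|=F_*+2-b_0(1-\ell_1-\ell_2)\ge\Sigma.\qedhere$$
\end{proof}

\subsection{Exponents governed by the Assouad spectrum}

\begin{proposition}\label{prop:assouad}
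A point $b\in[0,1]^3$ is good if
\begin{gather}
b_0\Psi(\max\{s,1-s\})\le(1-s)F_0+sF_*\qquad(0\le s\le1),\label{eq:A1}\\
F_0+F_*\le b_0,\qquad\frac d{d-1}b_0+b_1+b_2\le1.\label{eq:A2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:A1}, $F_0,F_*\ge0$. Since $F_0-F_*=(d-1)(b_0-b_*)$, the hypotheses imply
\begin{equation}\label{eq:facts}
|b_0-b_*|\le\frac{b_0}{d-1},\qquad db_0\ge1,\qquad db_*\ge1.
\end{equation}
In particular $b\in(0,1)^3$. By symmetry we may assume $\ell_1\ge\ell_2$, and by Lemma~\ref{lem:long} we may assume $\ell_3<\ell_1+\ell_2$. Put $e=(\ell_1-\ell_2-\ell_3)_+$. The numbers $\ell_1-e,\ell_2,\ell_3$ satisfy the triangle inequalities, so there are $u_0,u_1,u_2\ge0$ with
$$u_0+u_1=\ell_1-e,\qquad u_0+u_2=\ell_2,\qquad u_1+u_2=\ell_3.$$
If $e>0$, then $u_2=0$. Let
$$\theta=\max\{\ell_3,u_0-u_2\},\qquad\kappa_i=(d-1)u_i+u_0+u_1+u_2,$$
and define
$$D_0=C_0-\kappa_0+\Psi(\theta),\qquad D_1=C_1-\kappa_1,\qquad D_2=C_2-\kappa_2.$$
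Observe that $u_0-u_2=\ell_2-2u_2=\min\{\ell_2,\ell_1-\ell_3\}$ and $v_2-u_2=(D_2+\Delta)/(d-2)$. Since $\Psi$ is nonincreasing and $1$-Lipschitz, \eqref{eq:L1}--\eqref{eq:L4} give
\begin{equation}\label{eq:D}
\begin{gathered}
D_j\ge-(d-2)u_j\quad(j=1,2),\qquad D_1+D_2\ge e,\\
D_0+D_1\ge(d+1)e,\qquad D_0+D_2\ge e-\frac2{d-2}(D_2+\Delta)_+.
\end{gathered}
\end{equation}

We have $\sum_ib_i\kappa_i=\Sigma-e+\sum_iu_iF_i$. Also $u_jF_j+(b_j-b_*)D_j\ge u_jF_*$ for $j=1,2$, because $F_j=F_*+(d-1)(b_j-b_*)$. Hence \eqref{eq:EC} and \eqref{eq:A2} yield
$$\mathcal E(b)\le e+\big[b_0\Psi(\theta)-u_0F_0-\ell_3F_*\big]-Z,$$
where
$$Z=b_0D_0+b_*(D_1+D_2)+\frac{b_0}{d-1}\Delta.$$
We show that the bracket is at most $b_0e$ and that $Z\ge(1+b_0)e$.

If $\ell_3=1$, then $\Psi(\theta)=0$ and the bracket is nonpositive. Otherwise $\ell_1=1$, and we apply \eqref{eq:A1} with $s=\ell_3+\frac e2$. Then $1-s=u_0-u_2+\frac e2$ and $\max\{s,1-s\}=\theta+\frac e2$, so
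$$b_0\Psi(\theta)\le\frac{b_0e}2+u_0F_0+\ell_3F_*+\frac e2(F_0+F_*)\le u_0F_0+\ell_3F_*+b_0e.$$

To estimate $Z$, put $D=D_0+D_2+\frac2{d-2}(D_2+\Delta)$. By \eqref{eq:D}, $D\ge e$ whenever $D_2+\Delta\ge0$. All the coefficients in the next three displays are nonnegative, by \eqref{eq:facts}. If $e=0$ and $D_2+\Delta\le0$, then
$$Z\ge\frac{b_0}2(D_0+D_1)+\frac{b_0}2(D_0+D_2)+\Big(b_*-\frac{b_0}2\Big)(D_1+D_2)\ge0.$$
If $e=0$ and $D_2+\Delta\ge0$, then
$$Z=\frac{db_0}{2(d-1)}(D_0+D_1)+\frac{(d-2)b_0}{2(d-1)}D+\Big(b_*-\frac{db_0}{2(d-1)}\Big)(D_1+D_2)\ge0.$$
Finally, if $e>0$, then $u_2=0$, so $D_2\ge0$. Put $m=\min\{b_0,b_*\}$. By \eqref{eq:facts} we have $\frac d{d-2}(b_0-m)\le m$ and $\frac2{d-2}(b_0-m)\le\frac{b_0}{d-1}$, and therefore
$$Z\ge m(D_0+D_1)+(b_0-m)D+(b_*-m)(D_1+D_2)\ge(dm+b_0)e\ge(1+b_0)e.$$
Thus $\mathcal E(b)\le0$.
\end{proof}

\subsection{The vertices for the full interval}

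In the coordinates $(\frac1p,\frac1q,\frac1r)$, put
\begin{align*}
V_1&=\tfrac{d-1}{d(d+1)}(d,d,2),&W_1&=\tfrac{d-1}{d^2-d+1}(d-1,1,1),\\
V_2&=\tfrac{d-1}{d^2-3}(d-1,d-1,2),&W_2&=\tfrac{d-1}{d(d-2)}(d-2,1,1),\\
V_3&=\big(\tfrac{2d-1}{2d+2},\tfrac{2d-1}{2d+2},\tfrac12\big),&W_3&=\big(\tfrac{d-1}d,\tfrac12,\tfrac12\big).
\end{align*}

\begin{proposition}\label{prop:vertices}
These six points belong to $\overline{\mathcal U_{[1,2]}}$.
\end{proposition}

\begin{proof}
Here $\Psi(\theta)=1-\theta$.

\emph{The points $V_1$ and $V_2$.} At $V_1$ we have $(F_0,F_*)=(0,b_0)$, and at $V_2$ we have $(F_0,F_*)=(b_0,0)$. So \eqref{eq:A1} and the first inequality of \eqref{eq:A2} hold. When $b_1=b_2$, that inequality reads $db_0+(d+3)b_1\le4$. Since $d\ge5$, we have
\begin{equation}\label{eq:diag}
\frac d{d-1}b_0+2b_1\le\frac14\big(db_0+(d+3)b_1\big)\le1,
\end{equation}
and Proposition~\ref{prop:assouad} applies.

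\emph{The point $V_3$.} Here $b=(\frac12,m,m)$ with $m=\frac3{2(d+1)}\le\frac14$, and $F_*=0$. By Lemma~\ref{lem:long} we may assume $\ell_1+\ell_2\ge\ell_3$, which forces $\ell_1+\ell_2\ge1$. From \eqref{eq:L1} and \eqref{eq:L3} we get $C_0\ge\Sigma-1$ and
\begin{equation}\label{eq:simple}
C_0+C_j\ge d\ell_j+\ell_k+2\ell_3-1.
\end{equation}
Writing $\sum_ib_iC_i=m(C_0+C_1)+m(C_0+C_2)+(\frac12-2m)C_0$, we find
$$-\mathcal E(b)\ge(1-2m)(\ell_1+\ell_2)-\Big(\frac12-2m\Big)\ell_3-\frac12\ge0.$$

\emph{The points $W_2$ and $W_3$.} Here $b=(b_0,\frac1d,1-b_0)$, with $b_0=\frac{d-1}{d(d-2)}$ or $b_0=\frac12$. The inequalities \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:simple} give
\begin{equation}\label{eq:three}
\begin{aligned}
\mathcal E(0,0,1)&\le\ell_1,\\
2\mathcal E(0,\tfrac12,\tfrac12)&\le-(d-2)\ell_3+\ell_1+\ell_2,\\
2\mathcal E(\tfrac12,0,\tfrac12)&\le-(d-2)\ell_2+\ell_1+1.
\end{aligned}
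\end{equation}
Suppose first that $\ell_2<\ell_1$ and $\ell_1>\frac12$. We use the convex combination
$$b=\tfrac2d(\tfrac12,\tfrac12,\tfrac12)+2(b_0-\tfrac1d)(\tfrac12,0,\tfrac12)+(1-2b_0)(0,0,1).$$
With $e=1-\ell_1$, the bounds \eqref{eq:L5} and \eqref{eq:three} give
$$d\,\mathcal E(b)\le\min\{\ell_2-(d-4)e,\ 2\ell_2-(d-2)e\}-(db_0-1)\big((d-2)\ell_2-e\big).$$
At $W_2$ we have $db_0-1=\frac1{d-2}$, and the first term of the minimum shows that $\mathcal E(b)\le0$. At $W_3$ we have $db_0-1=\frac{d-2}2$, and the second term does.

Suppose next that $\ell_2\ge\ell_1$ or $\ell_1\le\frac12$. Then $\ell_2=1$ or $\ell_3=1$. Put $m=\min\{b_0,\frac12-\frac1d\}$. Since $d\ge5$, we have $m\ge\frac{d-1}{d(d-2)}$, and so $(d-1)m>1$. The point
$$b'=2m(\tfrac12,0,\tfrac12)+\tfrac2d(0,\tfrac12,\tfrac12)+(1-2m-\tfrac2d)(0,0,1)$$
is coordinatewise at most $b$, so $\mathcal E(b)\le\mathcal E(b')$. If $\ell_3=1$, then \eqref{eq:three} gives
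$$\mathcal E(b')\le\Big(m-\frac{d-2}d\Big)+\Big(1-m-\frac1d\Big)\ell_1-\Big((d-2)m-\frac1d\Big)\ell_2.$$
For $\ell_1\le\frac12$ this is at most $\frac12(m-1+\frac3d)\le0$. For $\ell_2\ge\ell_1$ it is at most $(1-(d-1)m)\ell_1\le0$. If $\ell_2=1$, then \eqref{eq:L3} gives $C_0+C_2\ge d+\ell_1$, that is,
$$2\mathcal E(\tfrac12,0,\tfrac12)\le-(d-2)+\ell_1+2\ell_3.$$
With the first two bounds of \eqref{eq:three}, we obtain
\begin{align*}
\mathcal E(b')&\le\frac1d-(d-2)m+\Big(1-m-\frac1d\Big)\ell_1-\Big(\frac{d-2}d-2m\Big)\ell_3\\
&\le1-(d-1)m<0.
\end{align*}

\emph{The point $W_1$.} Here $r=d+\frac1{d-1}$, and we argue directly. Let $f_j$ be smooth and supported in $U_j$, with $0\le f_j\le1$ and $m_j=\int f_j$. Let $A_j(x)$ be the mean of $f_j$ over the sphere of center $x$ and radius $t(x)$, and put $\mathcal T=\mathcal T_{t(x)}(f_1,f_2)(x)$. Decomposing only the side $x_1x_2$ and using Lemma~\ref{lem:fixed}(i), we get
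$$\mathcal T\lesssim\sum_\lambda\min\{\lambda A_1A_2,\ \lambda^{-\frac{d-2}2}(A_1A_2)^{\frac12}\}\lesssim(A_1A_2)^{\frac{d-1}d}.$$
Also $\mathcal T\le\min\{A_1,A_2\}$. Since $r=\frac d{d-1}+(d-1)$, it follows that
$$\mathcal T^r\lesssim\Phi(A_1,A_2):=A_1^{d-1}A_2\min\{A_1,A_2\}.$$
Put $A_j^\lambda(x)=|\int f_j(y)k_\lambda(|x-y|^2-t(x)^2)\,dy|$. Then $A_j\lesssim_\varepsilon\sup_\lambda\lambda^\varepsilon A_j^\lambda$. The function $\Phi$ is increasing and homogeneous, so with $R=\max\{\lambda_1,\lambda_2\}$,
\begin{equation}\label{eq:Phi}
\mathcal T^r\lesssim_\varepsilon\sum_{\lambda_1,\lambda_2}R^{(d+1)\varepsilon}\Phi(A_1^{\lambda_1},A_2^{\lambda_2}).
\end{equation}

Let $\{j,k\}=\{1,2\}$ with $\lambda_j=R$. We apply the dual of \eqref{eq:orth} with origin $x_k\in U_k$, with $(\lambda,\mu,\nu)=(R,\lambda_k,1)$ and $\widetilde k\equiv1$, and with
$$h(x)^2=\lambda_k|k_{\lambda_k}(|x-x_k|^2-t(x)^2)|.$$
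Since $\Theta^2\le\lambda_k^2R^{1-d}$ and $n(1/\lambda_k)\lesssim R/\lambda_k$, it gives
$$\int_{U_0}(A_j^{\lambda_j})^2\,|k_{\lambda_k}(|x-x_k|^2-t(x)^2)|\,dx\lessapprox R^{2-d}m_j.$$
We integrate this against $f_k(x_k)$, and use
$$\Phi(A_1^{\lambda_1},A_2^{\lambda_2})\le(A_1^{\lambda_1})^{d-2}(A_j^{\lambda_j})^2A_k^{\lambda_k},\qquad A_1^{\lambda_1}\lesssim\min\{1,Rm_1\}.$$
The result is
$$\int_{U_0}\Phi(A_1^{\lambda_1},A_2^{\lambda_2})\lessapprox\min\{m_1^{d-1}m_2,\ R^{2-d}\}.$$
A geometric mean makes \eqref{eq:Phi} summable, and we conclude that
$$\int_{U_0}\mathcal T^r\lesssim_\tau(m_1^{d-1}m_2)^{1-\tau}\qquad(0<\tau<1).$$
By positivity this extends to indicator functions of Borel sets. A decomposition into level sets then gives strong-type bounds at points arbitrarily close to $(\frac{d-1}r,\frac1r,\frac1r)=W_1$.
\end{proof}

\section{The boundedness regions}\label{sec:region}

We return to the coordinates $(a_1,a_2,z)=(\frac1p,\frac1q,\frac1r)$, with $a_1\ge a_2$. Since $\mathcal T_E(f_1,f_2)$ is at most $\|f_2\|_\infty$ times the spherical maximal function of $|f_1|$ over $E$, linear estimates give points with $a_2=0$. We use two such results, both valid for $d\ge3$. By Schlag and Sogge \cite{SS}, the points
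$$Q_1=\tfrac{d-1}{d^2+1}(d,0,1),\qquad Q_2=\big(\tfrac{d-1}d,0,\tfrac1d\big)$$
belong to $\overline{\mathcal U_{[1,2]}}$. By \cite[Theorem~1]{AHRS},
\begin{equation}\label{eq:AHRS}
\Big(\frac{d-1+(1-\beta)z}d,0,z\Big)\in\overline{\mathcal U_E}\quad\text{for }\frac1{d+1-\beta}\le z\le\frac{d-1}{d-1+\beta}.
\end{equation}

\begin{proposition}\label{prop:polytope}
Let $0\le a_2\le a_1$ and $0\le z\le\frac12$. Then $(a_1,a_2,z)\in\overline{\mathcal U_{[1,2]}}$ in each of the following cases:

{\rm(i)} $a_2\le z$, and \eqref{eq:old} and \eqref{eq:K2} hold;

{\rm(ii)} $a_2\ge z$, $F_0\ge0$, $F_1\ge0$ and $F_0+F_1\ge z$.
\end{proposition}

\begin{proof}
In case (i), $a_1$ is at most
$$g(a_2,z)=\min\Big\{dz-a_2,\ \frac{(d-1)(1+z)-a_2}{d+1},\ \frac{d-1}d\Big\}.$$
Consider the triangle $0\le a_2\le z\le\frac12$. The first two affine functions agree on the projection of the segment $Q_1W_1$, and the last two agree on the projection of $Q_2W_2$. These projections are disjoint. So the graph of $g$ consists of three convex polygons, with vertices among
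$$0,\quad Q_1,\quad W_1,\quad Q_2,\quad W_2,\quad W_3,\quad(\tfrac{d-1}d,0,\tfrac12).$$
Proposition~\ref{prop:vertices}, convexity and monotonicity give the claim.

The conditions of case (ii) define a polytope, on which $a_1\le\frac{d-1}d$. A vertex that lies on neither of the planes $a_2=z$ and $a_1=a_2$ must satisfy three of the equations
$$z=\tfrac12,\qquad F_0=0,\qquad F_1=0,\qquad F_0+F_1=z.$$
The last three are incompatible. If $z=\frac12$, then $F_0>\frac d2-2\ge\frac12$, which rules out the second and the fourth. So every vertex lies on one of the two planes. Those with $a_2=z$ are covered by (i). The face $a_1=a_2$ is the pentagon with vertices $0$, $V_1$, $V_2$, $V_3$ and $(\frac12,\frac12,\frac12)$, which is covered by Proposition~\ref{prop:vertices} and monotonicity.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:interval}]
The strict inequalities persist at the point $(a_1+\varepsilon,a_2+\varepsilon,z-\varepsilon)$ for small $\varepsilon$. Apply Proposition~\ref{prop:polytope} and \eqref{eq:perturb}.
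\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:general}]
The same perturbation preserves the assumptions on the exponents and, by compactness in $s$, condition \eqref{eq:assouad}. By \eqref{eq:perturb} it is enough to show that the perturbed point, which we again call $(a_1,a_2,z)$, lies in $\overline{\mathcal U_E}$. If $F_0+F_1\ge z$, this follows from Proposition~\ref{prop:polytope}(ii).

If $F_0+F_1\le z$, then Proposition~\ref{prop:assouad} applies as soon as (c) holds, because (c) is the second inequality of \eqref{eq:A2}. In case (a), condition (c) follows from \eqref{eq:diag}. In case (b), the inequality $F_0+F_1\le z$ reads $db_0+(d+1)b_1\le2+2a_2$, and since $a_2\ge\frac2{d-3}$,
$$\frac d{d-1}b_0+b_1\le\frac{2+2a_2}{d-1}\le a_2=1-b_2.$$
This is (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We perturb as before, keeping $\frac{2(d-1)}{d^2-3}\le z\le\frac12$. If $a_2\ge z$, then $F_1\ge0$ gives
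$$a_1+a_2\le\frac{2(d-1+z)}{d+1}\le(d-1)z.$$
So $F_0\ge z$, and Proposition~\ref{prop:polytope}(ii) applies. If $a_2\le z$, the last hypothesis of the corollary says that $a_1$ is at most the first coordinate of the corresponding point on the segment from \eqref{eq:AHRS} to $(\frac{d-1}d,z,z)$. This endpoint lies on $W_2W_3$. Convexity and monotonicity finish the proof.
\end{proof}

\begin{proof}[Proof of the positive part of Corollary~\ref{cor:sparse}]
Let $\tau_y$ denote translation by $y$. We use the following theorem of Palsson and Sovine \cite[Theorem~1.3]{PSsparse}. Suppose that the set of points at which \eqref{eq:main} holds for $E=[1,2]$ has nonempty interior, and that at each interior point there are $\eta_1,\eta_2>0$ with
$$\|\mathcal T_{[1,2]}(f_1-\tau_{y_1}f_1,f_2-\tau_{y_2}f_2)\|_r\lesssim|y_1|^{\eta_1}|y_2|^{\eta_2}\|f_1\|_p\|f_2\|_q.$$
Then the sparse bound holds at each interior point with $r\ge p,q$ and $r>1$.

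By \cite[Theorem~1.3]{IPP}, $\mathcal T_{[1,2]}$ maps $H^{-\frac15}\times H^{-\frac15}$ to $L^2$ for $d\ge5$. This gives the continuity estimate at $p=q=r=2$. Linearization and bilinear interpolation \cite[Section~7.2]{Grafakos} extend it to all interior points. Under the hypotheses of the corollary, $(\frac1p,\frac1q,\frac1r)$ is an interior point, by Proposition~\ref{prop:polytope}(ii) and \eqref{eq:perturb}.
\end{proof}

\section{Necessary conditions}\label{sec:nec}

The two examples below add a third vertex to the Knapp examples of the linear theory \cite{Schlag,AHRS}. We write points as $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$, and $e_1$ is the first coordinate vector.

\begin{proposition}\label{prop:nec1}
If \eqref{eq:main} holds with $r<\infty$, then so does \eqref{eq:assouad}.
\end{proposition}

\begin{proof}
By continuity we may assume $0<s<1$. For small $\delta$ put $w_0=\delta^{1-s}$ and $w_1=\delta^s$. Let $I$ be an interval of length $\min\{w_0,w_1\}$, and fix $t_0\in E\cap I$. With a large constant $C$, define
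\begin{align*}
X_0&=\{x:x_1>0,\ |x'|\le w_0,\ \operatorname{dist}(|x|,E\cap I)\le\delta\},\\
X_1&=\{y:|y|\le2w_1,\ ||y-t_0e_1|-t_0|\le C\delta\},\\
X_2&=\{v:||v|-t_0|\le Cw_1,\ ||v-t_0e_1|-t_0|\le Cw_0\}.
\end{align*}
Then
$$|X_0|\gtrsim w_0^{d-1}\delta N(E\cap I,\delta),\qquad|X_1|\lesssim w_1^{d-1}\delta,\qquad|X_2|\lesssim w_0w_1=\delta.$$

Let $x\in X_0$, and choose $t\in E\cap I$ with $||x|-t|\le2\delta$. We have $|x-t_0e_1|\lesssim w_0$. The points $y$ with $|y-x|=t$ and $|y|\le2w_1$ form a cap of measure $\gtrsim w_1^{d-1}$, and for them
$$|y-t_0e_1|^2-t_0^2=(t^2-|x|^2)+2y\cdot(x-t_0e_1)=O(\delta).$$
Thus $y\in X_1$. Every $v$ with $|v-x|=|v-y|=t$ belongs to $X_2$, because $|t-t_0|\le\min\{w_0,w_1\}$. Hence $\mathcal T_E(1_{X_1},1_{X_2})\gtrsim w_1^{d-1}$ on $X_0$, and \eqref{eq:main} gives
$$N(E\cap I,\delta)^{\frac1r}\lesssim w_0^{-F_0}w_1^{-F_1}.$$
Taking the supremum over $I$ and letting $\delta\to0$ proves \eqref{eq:assouad}.
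\end{proof}

This completes the proof of Theorem~\ref{thm:general}. It also proves the negative part of Corollary~\ref{cor:sparse}. In the example, $X_0$ and $X_1$ are at distance comparable to one, so only cubes of side $\gtrsim1$ contribute to the sparse form. A sparse family has boundedly many such cubes of each dyadic size that meet $X_1$. Since $\frac1p+\frac1q>\frac1r$, the sparse form is $O(|X_1|^{1/p}|X_2|^{1/q}|X_0|^{1/r'})$. A sparse bound therefore implies \eqref{eq:assouad} for $E=[1,2]$, and $s=0,1,\frac12$ give the three conditions.

\begin{proposition}\label{prop:nec2}
If $E$ has upper Minkowski dimension one and \eqref{eq:main} holds, then so does \eqref{eq:K2}.
\end{proposition}

\begin{proof}
Put $w=\delta^{\frac12}$ and
\begin{align*}
X_0&=\{x:x_1>0,\ |x'|\le w,\ \operatorname{dist}(|x|,E)\le\delta\},\\
X_1&=\{y:|y|\le2w,\ |y_1|\le C\delta\},\\
X_2&=\{v:\tfrac12\le|v|\le3,\ |2v_1-|v||\le Cw\}.
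\end{align*}
Let $x\in X_0$, and choose $t\in E$ with $||x|-t|\le2\delta$. If $|y-x|=t$ and $|y|\le2w$, then
$$2x_1y_1=|y|^2-2x'\cdot y'+|x|^2-t^2=O(\delta),$$
so $y\in X_1$. Every third vertex $v$ satisfies $|v|=t+O(w)$ and $|v-te_1|=t+O(w)$, so $v\in X_2$. Therefore
$$w^{d-1}\big(w^{d-1}\delta N(E,\delta)\big)^{\frac1r}\lesssim w^{\frac{d+1}p+\frac1q}.$$
For each $\varepsilon>0$ there are arbitrarily small $\delta$ with $\delta N(E,\delta)\ge\delta^\varepsilon$, and \eqref{eq:K2} follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:interval}]
The condition $\frac1r\le\frac1p+\frac1q$ and the conditions \eqref{eq:old} are \cite[Propositions~5.1 and~5.2]{IPP} with $\beta=1$. Since $\Psi$ is $1$-Lipschitz with $\Psi(0)=1$ and $\Psi(1)=0$, we have $\Psi(\frac12)=\frac12$. So Proposition~\ref{prop:nec1} with $s=\frac12$ gives \eqref{eq:K1}, and Proposition~\ref{prop:nec2} gives \eqref{eq:K2}.
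\end{proof}

\end{document}
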